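# Sharp Interface Limit for Multi-Term Time-Fractional Allen–Cahn Equations

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine the sharp interface limit of the Allen–Cahn equation whose time derivative is a positive combination of Caputo derivatives of orders in $(0,1)$. The transition layers converge to the level set flow in which a sum of powers of the normal velocity balances the mean curvature. The result holds in every dimension $d\ge2$, for initial values that need not be well prepared, and beyond the onset of singularities. For a single order $\alpha$, the limit is motion by the power $1/\alpha$ of the mean curvature, a law previously obtained by formal asymptotics. The memory disappears from this motion but survives in the pure phases, where we identify the first correction. For an equation with fixed coefficients, only the lowest order $\alpha_m$ matters at large scales, and the lifetime of a droplet of radius $R$ is asymptotic to an explicit multiple of $R^{1+1/\alpha_m}$.

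**Keywords** Time-fractional Allen–Cahn equation, Multi-term Caputo derivative, Sharp interface limit, Power mean curvature flow, Viscosity solution

## 1 Introduction

Let $d\ge2$ and fix orders $1>\alpha_1>\cdots>\alpha_m>0$. For small $\varepsilon>0$, we study the Cauchy problem

$$
\begin{cases}
\displaystyle\sum_{j=1}^m q_j^\varepsilon\,\varepsilon^{\alpha_j}\partial_t^{\alpha_j}u^\varepsilon=\varepsilon\Delta u^\varepsilon-\frac1\varepsilon W'(u^\varepsilon), & x\in\mathbb R^d,\ t>0,\\
u^\varepsilon(x,0)=a^\varepsilon(x), & x\in\mathbb R^d.
\end{cases}\tag{1.1}
$$

Here $W$ is a double-well potential such as $\frac14(1-u^2)^2$, and

$$
\partial_t^\alpha f(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{f'(s)}{(t-s)^\alpha}\,ds
$$

is the Caputo derivative. The coefficients $q_j^\varepsilon$ are positive, and $q_j^\varepsilon\to q_j^0\ge0$ as $\varepsilon\to0$, with $q_m^0>0$. We let them depend on $\varepsilon$ in order to cover the large-scale behavior of

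$$
\sum_{j=1}^m q_j\partial_t^{\alpha_j}U=\Delta U-W'(U)\tag{1.2}
$$

with fixed $q_j>0$.

For the first order time derivative, the layers between the phases $u^\varepsilon\approx\pm1$ move by mean curvature in the limit. For smooth interfaces this was proved by Chen [2] and de Mottoni & Schatzman [4]. Evans, Soner & Souganidis [7] proved it globally in time, and Barles & Souganidis [1] developed a general method for such limits.

The single-term fractional equation has become a standard phase field model with memory. Tang, Yu & Zhou [16] studied its energy law, and Du, Yang & Zhou [6] established well-posedness, a maximum principle and error estimates for numerical schemes. Recently Cusseddu, Folino & López Ríos [3] proved slow motion of layered data. The work closest to ours is that of Dipierro, Novaga & Valdinoci [5]. By a formal expansion, they predicted that the normal velocity of the interface is a power of its mean curvature, so that a nonlocal equation would have a local limit. To our knowledge this prediction has not been proved, even for spheres.

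Two obstacles separate the problem from the classical one. The method of [1] restarts the evolution at intermediate times, which an equation with memory does not permit. Moreover, solutions approach the wells only algebraically in time, so the formation of a layer cannot be separated from its motion in the usual way.

In this paper we prove the predicted law, globally in time and for any number of orders. The guiding idea comes from Li, Liu & Yamamoto [13]. For the linear equation $\sum_j q_j\partial_t^{\alpha_j}u=Lu$ with $u(0)=a$ and $q_j>0$, they showed that the principal part of the solution for large $t$ is

$$
\frac{q_m(-L)^{-1}a}{\Gamma(1-\alpha_m)\,t^{\alpha_m}}.\tag{1.3}
$$

Thus the remote past acts as a static force of size $t^{-\alpha_m}$, which is balanced by the elliptic part. We apply this principle on the fast time scale of (1.1). The history before a fixed time window then exerts a force of size $\varepsilon^{\alpha_m}$, too small to compete with the curvature, and this replaces the restart. The same principle dictates a barrier for the formation of the layer and gives the correction in the pure phases. We combine it with the scheme of [1], barriers of the type introduced by Fife & McLeod [8], and the extremum principle of Luchko [14].

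Section 2 states the results. In Section 3, Subsection 3.1 collects properties of the memory operator and the layer profile, Subsection 3.2 proves the convergence theorem, and Subsection 3.3 treats the finer asymptotics. Section 4 contains concluding remarks.

## 2 Main Results

We assume that $W$ is smooth and

$$
W(\pm1)=W'(\pm1)=0,\quad W''(\pm1)>0,\quad W'>0\text{ in }(-1,0),\quad W'<0\text{ in }(0,1).
$$

Our solutions take values in $[-1,1]$. We therefore modify $W$ outside this interval so that $W'<0$ on $(-\infty,-1)$ and all derivatives of order at least two are bounded.

Let $\theta$ be the layer profile, defined by $\theta''=W'(\theta)$, $\theta(0)=0$ and $\theta(\pm\infty)=\pm1$. Then $\theta'>0$. As $z\to\pm\infty$, the functions $\theta'$, $|\theta''|$ and $1\mp\theta$ are comparable to $\exp(-\sqrt{W''(\pm1)}\,|z|)$. Put

$$
c(\alpha):=\frac{1}{2\Gamma(1-\alpha)\int_{\mathbb R}\theta'^2}\iint_{\mathbb R^2}\frac{\theta'(y)\theta'(z)}{|y-z|^\alpha}\,dy\,dz,\qquad
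G(V):=\sum_{j=1}^m q_j^0c(\alpha_j)|V|^{\alpha_j}\operatorname{sgn}V.
$$

The function $G$ is an odd increasing homeomorphism of $\mathbb R$, and we write $g:=G^{-1}$. The limit motion will be

$$
G(V)=-H,\tag{2.1}
$$

where $V$ is the outward normal velocity of the positive phase and $H$ is the sum of the principal curvatures, positive for balls. Its level set form is

$$
\partial_t\phi=|\nabla\phi|\,g\Big(\operatorname{div}\frac{\nabla\phi}{|\nabla\phi|}\Big).\tag{2.2}
$$

Since $g$ grows superlinearly, we use the viscosity solutions of Ishii & Souganidis [12]; see also Giga [10]. Let $\mathcal F$ consist of all $f\in C^2[0,\infty)$ such that $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and

$$
\lim_{r\to0}f'(r)\,g\big((d-1)/r\big)=0.\tag{2.3}
$$

A $C^2$ function $\varphi$ is *admissible* if, near each point $(x_0,t_0)$ at which $\nabla\varphi=0$, some $f\in\mathcal F$ satisfies

$$
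|\varphi(x,t)-\varphi(x_0,t_0)-\partial_t\varphi(x_0,t_0)(t-t_0)|\le f(|x-x_0|)+o(|t-t_0|).
$$

A lower semicontinuous function $v$ is a *supersolution* if the following holds at each local minimum of $v-\varphi$ with $\varphi$ admissible. If $\nabla\varphi\ne0$, then $\varphi$ satisfies (2.2) with "$\ge$". If $\nabla\varphi=0$, then $\partial_t\varphi\ge0$. Subsolutions are defined symmetrically.

Equation (2.2) is geometric, degenerate elliptic and continuous for $\nabla\phi\ne0$. Hence [12, Section 1] gives the following facts.

**(L1)** For each bounded uniformly continuous $\phi_0$ there is a unique solution $\phi$ with $\phi(\cdot,0)=\phi_0$ that is bounded and uniformly continuous on every $\mathbb R^d\times[0,T]$.

**(L2)** Let $v_1$ be a bounded subsolution and $v_2$ a bounded supersolution in $\mathbb R^d\times(0,T)$. Suppose that, for some $r>0$, $v_1(x,t)\le v_2(y,s)$ whenever $|x-y|<r$ and $0<t,s<r$. Then $v_1\le v_2$.

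**(L3)** Composition with a continuous nondecreasing function preserves sub- and supersolutions.

We fix $\phi_0$ and $\phi$ as in (L1). The initial values $a^\varepsilon$ are smooth with bounded derivatives, with no uniformity in $\varepsilon$, and $|a^\varepsilon|\le1$. We assume:

**(A)** For every $\delta>0$ there is $\eta>0$ such that $\pm a^\varepsilon\ge\eta$ on $\{\pm\phi_0\ge\delta\}$ for all small $\varepsilon$.

This covers data independent of $\varepsilon$ as well as prepared layers. By a *solution* of (1.1) we mean a continuous function satisfying (1.1) pointwise that is bounded for bounded $t$, of class $C^2$ in $x$, absolutely continuous in $t$ on bounded intervals, and locally Lipschitz in $t>0$.

**Theorem 2.1** *Under the above assumptions, the following hold.*

(a) *Problem (1.1) has a unique solution, and $|u^\varepsilon|\le1$.*

(b) *For every compact set $K\subset\{(x,t);\ t>0,\ \phi(x,t)\ne0\}$ there is $C>0$ such that, for all small $\varepsilon$,*

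$$
\max_K|u^\varepsilon-\operatorname{sgn}\phi|\le C\varepsilon^{1+\alpha_m}.\tag{2.4}
$$

**Remark 2.1** For $m=1$, (2.1) reads $V=-|H/(q_1^0c(\alpha_1))|^{1/\alpha_1}\operatorname{sgn}H$, which is the power law predicted in [5]. Theorem 2.1 requires no sign condition on $H$ and no regularity of the interface. As in the classical theorem [7], it makes no assertion inside $\{\phi=0\}$ if that set develops an interior.

If a smooth compact solution of (2.1) exists, as it does up to extinction for $m=1$ and strictly convex data (Schulze [15]), then it coincides with $\{\phi=0\}$. Indeed, $g$ is locally Lipschitz, so the signed distance $\rho$ satisfies $\partial_t\rho=g(\Delta\rho)+O(|\rho|)$. For large $C$, the function $e^{-Ct}\rho$ is thus a subsolution for small $\rho>0$ and a supersolution for small $\rho<0$, and (L2)–(L3) apply.

The next result shows where the memory goes. It also shows that the exponent in (2.4) is optimal.

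**Theorem 2.2** *Let $t>0$ and $\phi(x,t)\ne0$. Assume that $\{s\in(0,t);\ \phi(x,s)=0\}$ has measure zero and that $a^\varepsilon(y)\to a_0$ as $(y,\varepsilon)\to(x,0)$. Put $\chi(s):=\operatorname{sgn}\phi(x,s)$ for $s>0$ and $\chi(s):=a_0$ for $s\le0$. Then*

$$
\lim_{\varepsilon\to0}\frac{u^\varepsilon(x,t)-\chi(t)}{\varepsilon^{1+\alpha_m}}
=-\frac{q_m^0\alpha_m}{W''(\chi(t))\,\Gamma(1-\alpha_m)}\int_0^\infty\frac{\chi(t)-\chi(t-s)}{s^{1+\alpha_m}}\,ds.\tag{2.5}
$$

**Remark 2.2** If the interface has not visited $x$ before time $t$, the right-hand side of (2.5) equals

$$
\frac{q_m^0(a_0-\chi(t))}{W''(\chi(t))\,\Gamma(1-\alpha_m)\,t^{\alpha_m}}.
$$

This is (1.3) with $-L$ replaced by the curvature of the well. Each passage of the interface through $x$ adds a term of the same form, whose clock starts at the time of passage.

Finally we turn to the equation with fixed coefficients.

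**Theorem 2.3** *Let $q_1,\dots,q_m>0$ and $p:=1+1/\alpha_m$.*

(a) *Let $U^\varepsilon$ solve (1.2) with $U^\varepsilon(x,0)=a^\varepsilon(\varepsilon x)$. Then Theorems 2.1 and 2.2 hold for $U^\varepsilon(x/\varepsilon,t/\varepsilon^{p})$, with $q_m^0=q_m$ and $q_j^0=0$ for $j<m$.*

(b) *Let $a$ be smooth with bounded derivatives and $|a|\le1$. Assume that $a>0$ for $|x|<1$, $a<0$ for $|x|>1$, and $\sup_{|x|\ge2}a<0$. Let $U$ solve (1.2) with $U(x,0)=a(x/R)$, and let $T_R$ be the first time at which $U\le0$ in $\mathbb R^d$. Then*

$$
\lim_{R\to\infty}\frac{T_R}{R^{1+1/\alpha_m}}=T_*:=\frac{\alpha_m}{1+\alpha_m}\left(\frac{q_mc(\alpha_m)}{d-1}\right)^{1/\alpha_m}.
$$

**Remark 2.3** The linear part of (1.2) would suggest the lifetime $R^{2/\alpha_m}$. The true lifetime is shorter, because the memory at a point is renewed while the layer crosses it.

## 3 Proofs of Main Results

Throughout, $B_r(x)$ is an open ball, and $C$ denotes positive constants independent of $\varepsilon$ unless $\varepsilon$ is fixed. The function $-u^\varepsilon$ solves (1.1) with the potential $W(-u)$, which has the same constants $c(\alpha)$. Also $-\phi$ solves (2.2). Hence every statement about the positive phase has a counterpart for the negative one.

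### 3.1 Properties of the memory operator and the layer profile

Extend $u^\varepsilon$ by $a^\varepsilon$ for $t\le0$. Integration by parts turns the left-hand side of (1.1) into $\mathcal D_\varepsilon u^\varepsilon$, where

$$
\mathcal D_\varepsilon v(t):=\int_0^\infty\big(v(t)-v(t-s)\big)\mu_\varepsilon(s)\,ds,\qquad
\mu_\varepsilon(s):=\sum_{j=1}^m\frac{q_j^\varepsilon\alpha_j\varepsilon^{\alpha_j}}{\Gamma(1-\alpha_j)}s^{-1-\alpha_j}>0.
$$

Thus (1.1) reads $\mathcal N_\varepsilon u^\varepsilon=0$ with

$$
\mathcal N_\varepsilon v:=\mathcal D_\varepsilon v-\varepsilon\Delta v+\varepsilon^{-1}W'(v).
$$

The total weight of the history older than $\tau$ is

$$
k_\varepsilon(\tau):=\int_\tau^\infty\mu_\varepsilon(s)\,ds=\sum_{j=1}^m\frac{q_j^\varepsilon}{\Gamma(1-\alpha_j)}\Big(\frac\varepsilon\tau\Big)^{\alpha_j},\qquad k_\varepsilon(\infty):=0.
$$

For fixed $\tau$ we have $k_\varepsilon(\tau)=O(\varepsilon^{\alpha_m})$, whereas $k_\varepsilon(\varepsilon)$ has a positive limit. Termwise computation gives, for $\ell>0$ and $\Lambda\ge1$,

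$$
\ell\mu_\varepsilon(\ell)\le k_\varepsilon(\ell),\qquad
k_\varepsilon(\ell/\Lambda)\ge\Lambda^{\alpha_m}k_\varepsilon(\ell),\qquad
\int_0^\infty\min\Big\{1,\frac{2s}\ell\Big\}\mu_\varepsilon(s)\,ds\le C_0k_\varepsilon(\ell),\tag{3.1}
$$

where $C_0=2/(1-\alpha_1)$.

The following comparison lemma needs the history only on a window of length $\tau$.

**Lemma 3.1** *Let $u$ solve (1.1), let $B$ be a ball, and let $0\le t_1<t_2$ and $0<\tau\le\infty$. Put*

$$
\Sigma:=\big(\overline B\times[t_1-\tau,t_1]\big)\cup\big(\partial B\times[t_1,t_2]\big).\tag{3.2}
$$

*Let $v$ be bounded and continuous on $\overline B\times(-\infty,t_2]$. In $B\times(t_1,t_2]$, let it be $C^2$ in $x$ and locally Lipschitz in $t$. Suppose that $v<u$ on $\Sigma$ and*

$$
\mathcal N_\varepsilon v<-k_\varepsilon(\tau)\sup_{\overline B\times(-\infty,t_2]}|u-v|\quad\text{in }B\times(t_1,t_2].
$$

*Then $v<u$ in $\overline B\times[t_1,t_2]$.*

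*Proof.* Otherwise take a point $(x,t)$ of this cylinder with $u\le v$ and with $t$ minimal. Then $x\in B$ and $t>t_1$. The difference $w=u-v$ vanishes at $(x,t)$ and is nonnegative on $\overline B\times[t_1-\tau,t]$. At $(x,t)$ we therefore have $\Delta w\ge0$, $W'(u)=W'(v)$ and

$$
\mathcal D_\varepsilon w=-\int_0^\infty w(x,t-s)\mu_\varepsilon(s)\,ds\le k_\varepsilon(\tau)\sup|w|.
$$

Hence $0=\mathcal N_\varepsilon u\le\mathcal N_\varepsilon v+k_\varepsilon(\tau)\sup|w|<0$, a contradiction. ∎

Next we compute the friction that the memory exerts on a layer of constant velocity $V\in\mathbb R$. For bounded Lipschitz $f$, put

$$
\mathcal A_jf(z):=\frac{\alpha_j}{\Gamma(1-\alpha_j)}\int_0^\infty\big(f(z)-f(z-V\sigma)\big)\sigma^{-1-\alpha_j}\,d\sigma .
$$

This is a bounded function. If $z=(\rho_0(x)+Vt)/\varepsilon$, the substitution $s=\varepsilon\sigma$ gives

$$
\mathcal D_\varepsilon[f(z)]=\sum_{j=1}^m q_j^\varepsilon(\mathcal A_jf)(z).\tag{3.3}
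$$

**Lemma 3.2** *For each $V\in\mathbb R$ there is $\psi\in C^2(\mathbb R)$ such that $\psi,\psi',\psi''\to0$ at $\pm\infty$ and*

$$
-\psi''+W''(\theta)\psi=h:=G(V)\theta'-\sum_{j=1}^m q_j^0\mathcal A_j\theta.\tag{3.4}
$$

*Proof.* By dominated convergence, $h$ is continuous and tends to zero at $\pm\infty$. Integration by parts gives

$$
\mathcal A_j\theta(z)=\frac{|V|^{\alpha_j}\operatorname{sgn}V}{\Gamma(1-\alpha_j)}\int_0^\infty\theta'(z-y\operatorname{sgn}V)\,y^{-\alpha_j}\,dy.
$$

The autocorrelation of $\theta'$ is even, so

$$
\int\theta'\mathcal A_j\theta=c(\alpha_j)|V|^{\alpha_j}\operatorname{sgn}V\int\theta'^2.
$$

Thus $\int h\theta'=0$. Define

$$
\psi(z):=\theta'(z)\int_0^z\frac{I(y)}{\theta'(y)^2}\,dy,\qquad I(y):=\int_y^\infty h\theta'=-\int_{-\infty}^yh\theta'.
$$

Since $\theta'''=W''(\theta)\theta'$, this function solves (3.4). With $\kappa=\sqrt{W''(1)}$, the decay of $\theta'$ yields, for $z>0$,

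$$
|\psi(z)|\le C\int_0^ze^{-\kappa(z-y)}\sup_{[y,\infty)}|h|\,dy,
$$

which tends to zero as $z\to\infty$. The second expression for $I$ handles $z\to-\infty$. Finally $\psi''\to0$ by (3.4), and $\psi'\to0$ by interpolation. ∎

### 3.2 Proof of Theorem 2.1

*Proof of Theorem 2.1(a).* Fix $\varepsilon$ and write the equation as $\sum_jq_j\partial_t^{\alpha_j}u=\Delta u-f(u)$ with $q_j>0$ and $f=\varepsilon^{-2}W'$. We construct the solution operator by a contour integral, as in [13].

Let $Q(p)=\sum_jq_jp^{\alpha_j}$. Since the coefficients are positive, $|\arg p|\le3\pi/4$ implies $|\arg Q(p)|\le3\pi/4$ and $|Q(p)|\ge C^{-1}|p|^{\alpha_1}$. On the space $X$ of bounded uniformly continuous functions, $\|(\lambda-\Delta)^{-1}\|\le C/|\lambda|$ in this sector. Define

$$
S(t):=\frac1{2\pi i}\int_{\mathcal C}e^{pt}(Q(p)-\Delta)^{-1}\,dp,
$$

where $\mathcal C$ consists of the rays $|\arg p|=3\pi/4$, $|p|\ge1/t$, and the arc of radius $1/t$ joining them through the positive axis. Then $\|S(t)\|\le Ct^{\alpha_1-1}$, and the Laplace transform of $S$ is $(Q(p)-\Delta)^{-1}$.

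Since $f$ is Lipschitz, the equation

$$
w=S*\big(\Delta a^\varepsilon-f(a^\varepsilon+w)\big)
$$

is solved by contraction in the norm $\sup_te^{-\gamma t}\|w(t)\|_X$ for large $\gamma$. The operators $S(t)$ commute with translations. The same estimate for difference quotients therefore shows inductively that all $x$-derivatives of $w$ exist and grow at most exponentially. They are continuous in $t$ by interpolation. On bounded time intervals,

$$
\|w(t+h)-w(t)\|_X\le Cht^{\alpha_1-1}+C\int_0^t(t-s)^{\alpha_1-1}\|w(s+h)-w(s)\|_X\,ds.
$$

The singular Gronwall inequality [11, Lemma 7.1.1] gives $\|w(t+h)-w(t)\|_X\le Cht^{\alpha_1-1}$. So $u=a^\varepsilon+w$ has the required regularity. Taking Laplace transforms shows that it solves (1.1) for almost all $t$. Both sides are continuous in $t>0$, so it does so for all $t>0$.

Now let $u_1,u_2$ be solutions with $u_1\ge u_2$ at $t=0$. For $\delta>0$ put $v=u_2-\delta e^{\gamma t}\langle x\rangle$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. For large $\gamma$,

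$$
\mathcal N_\varepsilon v\le-\delta e^{\gamma t}\langle x\rangle\Big(\sum_jq_j^\varepsilon(\varepsilon\gamma)^{\alpha_j}-\varepsilon d-\varepsilon^{-1}\sup|W''|\Big)<0.
$$

Lemma 3.1 on large balls, with $t_1=0$ and $\tau=\infty$, gives $v<u_1$. Letting $\delta\to0$, we obtain $u_2\le u_1$. This proves uniqueness, and comparison with the solutions $\pm1$ gives $|u^\varepsilon|\le1$. ∎

For part (b), we introduce the open set

$$
\mathcal P:=\{(x,t)\in\mathbb R^d\times(0,\infty);\ u^\varepsilon\to1\text{ uniformly near }(x,t)\}.
$$

Convergence in $\mathcal P$ automatically has the rate suggested by (1.3).

**Lemma 3.3** *On each compact subset of $\mathcal P$ we have $1-u^\varepsilon\le C\varepsilon^{1+\alpha_m}$ for small $\varepsilon$.*

*Proof.* Given a point of $\mathcal P$, choose a compact neighborhood $N\subset\mathcal P$, so that $u^\varepsilon\ge1/2$ on $N$ for small $\varepsilon$. Choose a smooth $\omega\ge0$ that vanishes near the point and equals $2$ outside the interior of $N$. Put $w=1-u^\varepsilon\in[0,2]$.

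If $w-\omega$ has a positive supremum over $\mathbb R^{d+1}$, it is attained in the interior of $N$. There $\Delta w\le C$, and $\mathcal D_\varepsilon w\ge\mathcal D_\varepsilon\omega\ge-C\varepsilon^{\alpha_m}$ by (3.1). Hence

$$
-\varepsilon^{-1}W'(u^\varepsilon)=-\mathcal D_\varepsilon w+\varepsilon\Delta w\le C\varepsilon^{\alpha_m}.
$$

Since $-W'(u)\ge C^{-1}(1-u)$ on $[1/2,1]$, we get $w\le C\varepsilon^{1+\alpha_m}$ at the maximum point. Thus $w-\omega\le C\varepsilon^{1+\alpha_m}$ everywhere. A finite covering completes the proof. ∎

Fix a smooth function $\varrho_1$ with $\varrho_1(x)=1-|x|$ for $|x|\ge1/4$ and $\varrho_1\ge3/4$ for $|x|\le1/4$. Put $\varrho_r(x):=r\varrho_1(x/r)$. The next lemma describes the formation of the phases.

**Lemma 3.4** *For $\eta\in(0,1)$ and $r>0$ there are $\tau,\varepsilon_0,C>0$ with the following property. If $\varepsilon<\varepsilon_0$, $x_0\in\mathbb R^d$ and $a^\varepsilon\ge\eta$ on $\overline B_{2r}(x_0)$, then*

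$$
u^\varepsilon>0\ \text{ in }B_{r/2}(x_0)\times[0,\tau],\qquad u^\varepsilon\ge1-C\varepsilon\ \text{ in }B_{r/2}(x_0)\times[\varepsilon,\tau].
$$

*For fixed $\eta$, one can arrange that $\tau\to\infty$ as $r\to\infty$.*

*Proof.* We may take $x_0=0$. The quotient $(W'(y)-W'(y-b))/b$ extends continuously to $b=0$, and it is positive for $y=\pm1$ and $0\le b\le1-\eta/2$. Hence there are $\lambda,M>0$ such that

$$
W'(\theta(z)-b)-W'(\theta(z))\le-\lambda b\qquad(|z|\ge M,\ 0\le b\le1-\eta/2).\tag{3.5}
$$

**Step 1. The barrier.** Let $A,\Lambda\ge1$ be constants chosen below. Define $t_\varepsilon$ by $A\varepsilon k_\varepsilon(t_\varepsilon)=1-\eta/2$. For small $\varepsilon$ we have $C^{-1}\varepsilon^{1+1/\alpha_m}\le t_\varepsilon<\varepsilon$. With $t_+=\max\{t,0\}$, put

$$
\ell(t):=\min\{t_\varepsilon+t_+,\varepsilon\},\qquad b(t):=A\varepsilon k_\varepsilon(\ell(t)),\qquad\xi(t):=\Lambda\int_{-t_\varepsilon}^{\max\{t,-t_\varepsilon\}}\frac{ds}{\ell(s)},
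$$

and

$$
v:=\theta(z)-b(t),\qquad z:=\frac{\varrho_r(x)}\varepsilon-\xi(t),\qquad\tau:=\frac r{4\Lambda}.
$$

The defect $b$ decays like the weight of the initial history, and the shift $\xi$ compensates for it inside the layer. For $t\le\tau$ and small $\varepsilon$,

$$
0\le\varepsilon\xi(t)\le\Lambda\big(\varepsilon+\varepsilon\log(\varepsilon/t_\varepsilon)+t_+\big)\le r/3.\tag{3.6}
$$

**Step 2. The differential inequality.** Let $0<t\le\tau$ and abbreviate $k=k_\varepsilon(\ell(t))$. Then $k\ge k_\varepsilon(\varepsilon)\ge c_0$ for a constant $c_0>0$.

For $|x|\ge r/4$ we have $|\nabla\varrho_r|=1$. For $|x|\le r/4$, (3.6) shows that $\theta''(z)$ is exponentially small. Hence, for small $\varepsilon$,

$$
\varepsilon\Delta v\ge\varepsilon^{-1}W'(\theta(z))-C_1,\qquad C_1:=1+\sup\theta'\,\sup|\Delta\varrho_r|.
$$

The function $\ell$ is nondecreasing and 1-Lipschitz, and $|b'|\le b/\ell\le1/\ell$ by (3.1). Therefore $b(t-s)-b(t)\le\min\{1,2s/\ell(t)\}$, and (3.1) gives $-\mathcal D_\varepsilon b\le C_0k$.

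Since $\xi$ is nondecreasing, $\mathcal D_\varepsilon[\theta(z)]\le0$. Moreover $t-\ell(t)/\Lambda\ge-t_\varepsilon$, so $\xi(t)-\xi(t-s)\ge1$ for $s\ge\ell(t)/\Lambda$. Put $c_1:=\min_{|y|\le M}(\theta(y+1)-\theta(y))>0$. For $|z|\le M$ we obtain

$$
\mathcal D_\varepsilon[\theta(z)]\le-c_1k_\varepsilon(\ell(t)/\Lambda)\le-c_1\Lambda^{\alpha_m}k.
$$

With $C_2:=C_0+C_1/c_0$ and $b/\varepsilon=Ak$, these estimates and (3.5) yield

$$
\mathcal N_\varepsilon v\le
\begin{cases}
(C_2-\lambda A)\,k, & |z|\ge M,\\
(C_2+A\sup|W''|-c_1\Lambda^{\alpha_m})\,k, & |z|\le M.
\end{cases}
$$

We choose first $A$ and then $\Lambda$ so that both bounds are negative. Since $C_1$ is bounded for $r\ge1$, these constants can be taken independent of $r\ge1$. This gives the last assertion of the lemma.

**Step 3. Comparison.** For $t\le0$ we have $v\le1-b(0)=\eta/2<a^\varepsilon$ on $\overline B_{2r}(0)$. For $|x|=2r$ and small $\varepsilon$ we have $v\le\theta(-r/\varepsilon)-Ac_0\varepsilon<-1$. Lemma 3.1, with $t_1=0$ and an infinite window, gives $u^\varepsilon>v$ up to time $\tau$.

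On $B_{r/2}(0)$, (3.6) implies $z\ge r/(6\varepsilon)$. Since $b\le1-\eta/2$ always and $b=O(\varepsilon)$ for $t\ge\varepsilon$, both bounds follow. ∎

We now show that the positive phase contains every surface that moves more slowly than (2.1) prescribes.

**Lemma 3.5** *Let $B$ be a ball, $0<t_1-\tau<t_1<t_2$, and let $\Sigma$ be given by (3.2). Let $\rho(x,t)=\rho_0(x)+Vt$ with $V\in\mathbb R$ and $\rho_0\in C^2(\overline B)$. Put*

$$
Z:=\{x\in\overline B;\ \rho(x,t)=0\text{ for some }t\in[t_1,t_2]\}.
$$

*Assume that $|\nabla\rho_0|=1$ and $\Delta\rho_0>G(V)$ near $Z$, and that $\Sigma\cap\{\rho\ge0\}\subset\mathcal P$. Then*

$$
\big(B\times(t_1,t_2)\big)\cap\{\rho>0\}\subset\mathcal P.
$$

*Proof.* Choose $\gamma>0$ and a relatively open neighborhood $N$ of $Z$ in $\overline B$ on which $|\nabla\rho_0|=1$ and $\Delta\rho_0\ge G(V)+\gamma$. Since $W''(\theta(z))$ has positive limits at $\pm\infty$, there is a small $\beta>0$ such that

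$$
c_2:=\inf_{\mathbb R}\big(\gamma\theta'+\beta W''(\theta)\big)>0.
$$

With $\psi$ from Lemma 3.2, put

$$
v:=\theta(z)+\varepsilon\psi(z)-\beta\varepsilon,\qquad z=\rho/\varepsilon.
$$

All error terms below are uniform in $\overline B\times[t_1,t_2]$. By (3.3) and Taylor's formula,

$$
\mathcal D_\varepsilon v=\sum_jq_j^0\mathcal A_j\theta+o(1),\qquad
\varepsilon^{-1}W'(v)=\varepsilon^{-1}\theta''+W''(\theta)(\psi-\beta)+o(1).
$$

Furthermore,

$$
\varepsilon\Delta v=|\nabla\rho_0|^2(\varepsilon^{-1}\theta''+\psi'')+(\theta'+\varepsilon\psi')\Delta\rho_0
\ge\varepsilon^{-1}\theta''+\psi''+(G(V)+\gamma)\theta'-o(1).
$$

For $x\in N$ the inequality follows from the choice of $N$. For $x\notin N$, $|\rho|$ is bounded away from zero, so that $\varepsilon^{-1}\theta''$, $\psi''$ and $\theta'$ are all $o(1)$. Using (3.4), we conclude that

$$
\mathcal N_\varepsilon v\le-\gamma\theta'-\beta W''(\theta)+o(1)\le-c_2+o(1).
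$$

Since $k_\varepsilon(\tau)=O(\varepsilon^{\alpha_m})$ and $|u^\varepsilon-v|\le3$, the differential inequality in Lemma 3.1 holds for small $\varepsilon$.

It remains to compare on $\Sigma$. By compactness, $\Sigma\cap\{\rho\ge-\delta\}\subset\mathcal P$ for some $\delta>0$. On this set $u^\varepsilon\ge1-C\varepsilon^{1+\alpha_m}$ by Lemma 3.3. On the other hand, $v\le1-\beta\varepsilon/2$ everywhere for small $\varepsilon$, because $\psi\le\beta/2$ for large $z$ and $\theta$ stays away from $1$ for the remaining $z$. Where $\rho<-\delta$, we have $v=-1-\beta\varepsilon+o(\varepsilon)<-1$. Thus $v<u^\varepsilon$ on $\Sigma$.

Lemma 3.1 now gives $v<u^\varepsilon\le1$ in the cylinder. Since $v\to1$ locally uniformly in $\{\rho>0\}$, the proof is complete. ∎

Test surfaces of constant velocity suffice to identify the limit. This spares us from differentiating $|V|^{\alpha_j}$, which is singular where the curvature changes sign.

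**Lemma 3.6** *For every $M>0$, the function $M\mathbf 1_{\mathcal P}$ is a supersolution of (2.2).*

*Proof.* Let $M\mathbf 1_{\mathcal P}-\varphi$ have a local minimum at $(x_0,t_0)$, with $\varphi$ admissible. If $(x_0,t_0)\in\mathcal P$, then $\varphi$ has a local maximum there, so $\nabla\varphi=0$ and $\partial_t\varphi=0$, as required.

Suppose that $(x_0,t_0)\notin\mathcal P$. We translate coordinates so that this point is $(0,0)$, and normalize $\varphi(0,0)=0$. Then

$$
\{\varphi>0\}\subset\mathcal P\quad\text{near }(0,0).\tag{3.7}
$$

We show that failure of the supersolution inequality forces $(0,0)\in\mathcal P$, a contradiction.

**Case 1: $\nabla\varphi(0,0)\ne0$.** We use only (3.7), so we may assume $|\nabla\varphi(0,0)|=1$. Let $V_0$ and $\kappa$ be the values of $\partial_t\varphi$ and $\operatorname{div}(\nabla\varphi/|\nabla\varphi|)$ at $(0,0)$. Failure of the inequality means $G(V_0)<\kappa$. Choose $V>V_0$ and $\delta>0$ with $G(V)<\kappa-2(d-1)\delta$, and put

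$$
\Pi(x):=\nabla\varphi(0,0)\cdot x+\tfrac12\nabla^2\varphi(0,0)x\cdot x-\delta|x|^2.
$$

Let $\rho_*$ be the signed distance to $\{\Pi=0\}$, with the sign of $\Pi$. It is smooth near $0$, and $\Delta\rho_*(0)=\kappa-2(d-1)\delta>G(V)$.

Let $(x,t)$ be close to $(0,0)$, with $t\le0$ and $\sigma:=\rho_*(x)+Vt\ge0$. Write $x=y+\rho_*(x)\nabla\rho_*(y)$ with $\Pi(y)=0$. Taylor's formula gives $\varphi(y,0)\ge\delta|y|^2/2$. The mean value theorem gives

$$
\varphi(x,t)-\varphi(y,0)=(1+o(1))\rho_*(x)+(V_0+o(1))t=(1+o(1))\sigma+(V-V_0+o(1))|t|.
$$

Hence $\varphi(x,t)>0$ unless $(x,t)=(0,0)$.

Fix a small ball $B$ centered at $0$ and a small $\tau>0$ such that this conclusion and (3.7) hold on $\overline B\times[-2\tau,0]$, and such that $\Delta\rho_*>G(V)$ on $\overline B$. For $\varsigma\ge0$ consider the compact sets

$$
\Big(\big(\overline B\times[-2\tau,-\tau]\big)\cup\big(\partial B\times[-\tau,\varsigma]\big)\Big)\cap\{\rho_*+Vt+\varsigma\ge0\}.
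$$

As $\varsigma\downarrow0$, they decrease to the set with $\varsigma=0$, which lies in the open set $\mathcal P$. So they lie in $\mathcal P$ for some $\varsigma>0$. Lemma 3.5 with $\rho=\rho_*+Vt+\varsigma$ gives $(0,0)\in\mathcal P$.

**Case 2: $\nabla\varphi(0,0)=0$.** Failure of the inequality means $\partial_t\varphi(0,0)=-2\gamma<0$. By admissibility, there is $f\in\mathcal F$ with $\varphi(x,t)\ge\gamma|t|-f(|x|)$ for small $|x|$ and small $t\le0$. For small $r$, put $h:=2f(2r)/\gamma$. Then (3.7) gives

$$
\overline B_{2r}(0)\times[-2h,-h]\subset\mathcal P.
$$

We apply Lemma 3.5 with $B=B_{2r}(0)$, $t_1=-h$, $t_2=h$, $\tau=h$ and

$$
\rho=\varrho_r(x)+V(t+h),\qquad V=-\frac r{4h}.
$$

Here $\rho<0$ on $\partial B\times[-h,h]$ and $Z=\{r/2\le|x|\le r\}$. On $Z$ we have $\Delta\varrho_r\ge-2(d-1)/r$. It therefore suffices to check that

$$
\frac{4h}r\,g\Big(\frac{2(d-1)}r\Big)<1.
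$$

Since $G(\Lambda V')\ge\Lambda^{\alpha_m}G(V')$ for $\Lambda\ge1$ and $V'>0$, we have $g(4y)\le4^{1/\alpha_m}g(y)$ for $y>0$. Also $f(2r)\le2rf'(2r)$. The left-hand side is thus at most $Cf'(2r)g((d-1)/(2r))$, which tends to zero by (2.3). As $\rho(0,0)\ge r/2$, we again obtain $(0,0)\in\mathcal P$. ∎

*Proof of Theorem 2.1(b).* Fix $T,\delta>0$, and let $M>\sup|\phi|$, the supremum being over $\mathbb R^d\times[0,T]$. By uniform continuity, there is $r>0$ such that $\phi(x,t)\ge\delta$ and $t\le r$ imply $\phi_0\ge\delta/2$ on $\overline B_{2r}(x)$. By (A) and Lemma 3.4, for such $x$ we have $B_{r/2}(x)\times(0,\tau)\subset\mathcal P$, with $\tau$ independent of $x$. Consequently

$$
\phi(x,t)-\delta\le M\mathbf 1_{\mathcal P}(y,s)\qquad\text{if }|x-y|<r/2\text{ and }0<t,s<\min\{r,\tau\}.
$$

Lemma 3.6 and (L2) give $\phi-\delta\le M\mathbf 1_{\mathcal P}$ in $\mathbb R^d\times(0,T)$. Since $\delta$ and $T$ are arbitrary, $\{t>0,\ \phi>0\}\subset\mathcal P$. Lemma 3.3 yields (2.4) in this set, and symmetry yields it in $\{t>0,\ \phi<0\}$. ∎

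### 3.3 Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* By symmetry, assume $\chi(t)=1$. Choose $\tau>0$ such that

$$
N:=\overline B_\tau(x)\times[t-2\tau,t+2\tau]
$$

lies in the region where both time and $\phi$ are positive. By (2.4), $w^\varepsilon:=\varepsilon^{-1-\alpha_m}(1-u^\varepsilon)$ is bounded on $N$. There the equation gives

$$
W''(1)w^\varepsilon=\varepsilon^{-\alpha_m}\mathcal D_\varepsilon u^\varepsilon+\varepsilon^2\Delta w^\varepsilon+O(\varepsilon^{1+\alpha_m}).\tag{3.8}
$$

Fix a sign $\pm$, and let $(y_\varepsilon,s_\varepsilon)$ maximize

$$
\pm w^\varepsilon(y,s)-\varepsilon^{-1}\big(|y-x|^2+|s-t|^2\big)
$$

over $N$. Then $(y_\varepsilon,s_\varepsilon)\to(x,t)$ and $\pm w^\varepsilon(x,t)\le\pm w^\varepsilon(y_\varepsilon,s_\varepsilon)$. Maximality also gives $\pm\varepsilon^2\Delta w^\varepsilon(y_\varepsilon,s_\varepsilon)\le2d\varepsilon$ and

$$
\pm\big(u^\varepsilon(y_\varepsilon,s_\varepsilon)-u^\varepsilon(y_\varepsilon,s_\varepsilon-\sigma)\big)\le C\varepsilon^{\alpha_m}\sigma\qquad(0<\sigma<\tau).
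$$

So the range $\sigma<\tau$ contributes at most $C\varepsilon^{\alpha_m}$ to $\pm\varepsilon^{-\alpha_m}\mathcal D_\varepsilon u^\varepsilon(y_\varepsilon,s_\varepsilon)$.

For almost every $\sigma>\tau$, Theorem 2.1 and the hypotheses give $u^\varepsilon(y_\varepsilon,s_\varepsilon-\sigma)\to\chi(t-\sigma)$. By dominated convergence, the contribution of the range $\sigma>\tau$ tends to $\pm J$, where

$$
J:=\frac{q_m^0\alpha_m}{\Gamma(1-\alpha_m)}\int_\tau^\infty\frac{1-\chi(t-\sigma)}{\sigma^{1+\alpha_m}}\,d\sigma.
$$

The lower limit may be replaced by $0$, since $\chi=1$ on $[t-\tau,t]$. Now (3.8) gives $\pm W''(1)w^\varepsilon(x,t)\le\pm J+o(1)$ for both signs. This is (2.5). ∎

*Proof of Theorem 2.3.* (a) By scaling, $U^\varepsilon(x/\varepsilon,t/\varepsilon^p)$ solves (1.1) with $q_j^\varepsilon=q_j\varepsilon^{\alpha_j/\alpha_m-1}$. These coefficients have the stated limits.

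(b) Take $\varepsilon=1/R$ and $a^\varepsilon=a$. Condition (A) holds with $\phi_0=\max\{1-|x|^p,-1\}$. We claim that

$$
\phi(x,t)=\max\{1-|x|^p-t/T_*,\,-1\}.
$$

For $x\ne0$, the function $1-|x|^p-t/T_*$ solves (2.2) by direct computation. At $x=0$, (2.3) implies $f(r)=o(r^p)$ for every $f\in\mathcal F$, so no admissible function touches it from below. A function touching it from above has $\nabla\varphi=0$ and $\partial_t\varphi=-1/T_*<0$. Thus it is a viscosity solution, and (L3) and (L1) prove the claim.

Let $t<T_*$. For small $\varepsilon$, Lemma 3.4 gives $u^\varepsilon(0,s)>0$ on a fixed interval $[0,\tau]$, and Theorem 2.1 gives it for $\tau\le s\le t$. Hence $\liminf T_R/R^p\ge T_*$.

Let $t>T_*$. Apply Lemma 3.4 to the negative phase, with $r$ so large that $\tau>t$. It gives $u^\varepsilon(x,t)<0$ for all $|x|\ge2r+2$ and small $\varepsilon$. For $|x|\le2r+2$ the same follows from Theorem 2.1, because $\phi(\cdot,t)<0$. Hence $\limsup T_R/R^p\le T_*$. ∎

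## 4 Concluding Remarks

The memory in (1.1) acts on two scales. The recent past, of duration comparable to the time in which the layer crosses a point, produces the friction $G(V)$ and determines the motion. The remote past produces a static force of size $\varepsilon^{\alpha_m}$. This force does not affect the limiting interface, but it leaves the trace (2.5) in the pure phases. For fixed coefficients, the lowest order governs both effects, just as it governs the linear decay in [13].

The positivity of the coefficients is essential to the proof, since it makes $\mu_\varepsilon$ positive. No energy inequality is used. This matters because the energy of a time-fractional gradient flow need not be monotone, as Fritz [9] has shown by an example.

We have not obtained a rate for the position of the interface, and we have not treated boundary conditions. Distributed orders accumulating at zero also lie outside the argument, because the remote past then need not be negligible against the curvature. Orders larger than one and the time-fractional Cahn–Hilliard equation have no comparison principle and call for other methods.
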